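# Exact percolation threshold and reentrance for a site diluted Ising ferromagnet driven by an oscillating magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Glauber dynamics of a site diluted Ising ferromagnet with coordination number $z=3$ in a field $H_0\cos\omega t$ is studied with no decoupling of correlations. On the Bethe lattice we prove that the critical concentration for dynamic order is exactly $c^\star=1/2$ for every $H_0<J$ and every frequency. At high frequency and low temperature the critical amplitude is exactly $2J$, and the absence of order above it also holds on the honeycomb lattice. Near $H_0=2J$ we obtain the exact scaling form of the dynamic order parameter. We also prove that dilution produces a reentrant transition there, at a temperature of order $(1-c)^{2/3}$.

## 1. Introduction

A ferromagnet in a periodic field may keep a nonzero cycle-averaged magnetization or may oscillate symmetrically about zero. The change from one behavior to the other is the dynamic phase transition (DPT), and the cycle average is its dynamic order parameter (DOP) [1]. The DPT was found in the mean field approximation [2], examined by Monte Carlo (MC) simulation [3] and observed in Co/Pt multilayers [4].

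Akinci, Yuksel, Vatansever and Polat [5] treated quenched site dilution by effective field theory (EFT). Their equation of motion depends on the lattice only through $z$, and they integrated it numerically for $z=3$. They found a threshold concentration $c^\star$ that varies with amplitude and frequency and has plateaus. They also found reentrance, and a tricritical point that weak dilution removes. Related work on disordered systems uses EFT [6] or MC [7, 8]. The pure Bethe lattice has been treated by recursion relations [9], and recent analytical results concern the Curie–Weiss model [10].

As far as we know, neither $c^\star$ nor reentrance has been established for the master equation itself. The closest rigorous result we know is the existence of order for the undriven, undiluted majority vote process on the $z=3$ tree [11]. Comparison with a constant field $-H_0$ gives order only below the static coercive field of the diluted tree.

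Here we determine $c^\star$ for all $H_0<J$, locate the high frequency critical amplitude and prove reentrance. Our proofs of order are for the Bethe lattice, and one criterion for disorder covers the honeycomb lattice as well. Section 2 sets up the model and the tools, Section 3 gives the results with their proofs, and Section 4 concludes.

## 2. Formulation

The Hamiltonian is
$$\mathcal H=-J\sum_{\langle ij\rangle}\sigma_i\sigma_j-H(t)\sum_i\sigma_i,\qquad H(t)=H_0\cos\omega t,\qquad \sigma_i=c_is_i .$$
Here $s_i=\pm1$, and the occupations $c_i\in\{0,1\}$ are independent with mean $c$. We set $J$, $k_B$ and the Glauber time equal to one, and write
$$\beta=1/T,\qquad t_p=2\pi/\omega,\qquad S_i=\sum_{j\sim i}\sigma_j,\qquad d_i=\sum_{j\sim i}c_j .$$
The lattice is the $z=3$ Bethe lattice with origin $o$ unless stated otherwise. Brackets average over both dynamics and dilution. The letter $C$ denotes a positive constant that may change from line to line.

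Each occupied site has a Poisson clock of rate one. At a ring, the spin is redrawn with mean $\tanh\beta(S_i+H(t))$. This is the process that is approximated in [5].

Copies driven by the same random numbers keep their pointwise order [12]. Starting from all plus or all minus in the remote past therefore gives a maximal and a minimal process $\sigma^\pm(t)$, periodic in law. Their magnetizations obey $m^-(t)=-m^+(t+t_p/2)$, so the DOP is
$$Q=\frac1{t_p}\oint m^+\,dt=\frac1{2t_p}\oint(m^+-m^-)\,dt\ge0 .$$
In the paramagnetic phase $Q=0$, and all initial conditions lead to one periodic state. We call the system ordered if $Q>0$, and define
$$c^\star(H_0,\omega)=\inf\{c:\ Q>0\text{ for some }T>0\}.$$

**Removal of the time dependence.** Let $\Lambda$ be a finite set of occupied sites, with the other spins frozen. Let $r^+$ be a nondecreasing and $r^-$ a nonincreasing function, with values in $[0,1]$. Writing $\sigma^{i\pm}$ for $\sigma$ with spin $i$ set to $\pm1$, define
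$$Af=\sum_{i\in\Lambda}r^+(S_i)[f(\sigma^{i+})-f(\sigma)],\qquad Bf=\sum_{i\in\Lambda}r^-(S_i)[f(\sigma)-f(\sigma^{i-})].$$
Both are nonnegative for increasing $f$. The dynamics generated by $aA-bB$, with $a,b\ge0$, maps increasing functions to increasing functions. The next lemma trades one rate against another, in the spirit of Aizenman and Grimmett [13].

**Lemma.** *Let $a(t)\in[0,1]$ have period $t_p$ and mean $\bar a$, and put $\varepsilon=\bar a\,e^{-12t_p}$. The propagator $U$ of $a(t)A-B$ over any one period satisfies $Uf\ge e^{t_p(\varepsilon A-2B)}f$ for all increasing $f$.*

*Proof.* For $u\in[0,1]$, let $\varphi_{i,u}$ set spin $i$ to $+1$ if $u<r^+(S_i)$, and let $\psi_{i,u}$ set it to $-1$ if $u<r^-(S_i)$. These maps preserve order, and
$$Af=\sum_i\int(f\circ\varphi_{i,u}-f)\,du,\qquad Bf=\sum_i\int(f-f\circ\psi_{i,u})\,du .$$
The commutator $[A,B]f$ is the sum and integral of $f\circ\varphi\circ\psi-f\circ\psi\circ\varphi$ over pairs of maps at equal or adjacent sites. Both $\varphi\psi\sigma$ and $\psi\varphi\sigma$ lie between $\psi\sigma$ and $\varphi\sigma$. Hence, for increasing $f$,
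$$|[A,B]f|\le4(A+B)f. \tag{1}$$

For $v\in[0,1]$, let $U_{s,t}$ be the propagator of $L_t=[va(t)+(1-v)\varepsilon]A-(2-v)B$. Put
$$Z(t)=U_{0,t}(A+B)U_{t,t_p}f\ge0 .$$
The commutator $[L_t,A+B]$ equals $[A,B]$ times a number in $[0,3]$. So (1) gives $|Z'|\le12Z$, and $\max_tZ\le e^{12t_p}\min_tZ$ at every configuration. Therefore
$$\partial_vU_{0,t_p}f=\int_0^{t_p}U_{0,t}\big[(a(t)-\varepsilon)A+B\big]U_{t,t_p}f\,dt\ge\int_0^{t_p}(a(t)-\varepsilon)Z(t)\,dt\ge0 .$$
Comparing $v=1$ with $v=0$ proves the claim. ∎

**High frequency.** Define the odd function
$$g(S)=\frac1{t_p}\oint\tanh\beta(S+H(t))\,dt,\qquad g_k=g(k),$$
and put $\sigma_\Gamma=\prod_{i\in\Gamma}\sigma_i$. A single ring in a period occurs at a uniform phase, and two rings near $\Gamma$ have probability $O(t_p^2)$. For $|\Gamma|\le3$, the conditional mean of $\sigma_\Gamma$ one period later is thus
$$\sigma_\Gamma+t_p\sum_{i\in\Gamma}\sigma_{\Gamma\setminus i}\,[c_ig(S_i)-\sigma_i]+O(t_p^2). \tag{2}$$
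For $d_i=1,2$ we have $g(S_i)=g_{d_i}S_i/d_i$. For $d_i=3$,
$$g(S_i)=\frac{g_3+g_1}4S_i+\frac{g_3-3g_1}4\Pi_i,\qquad \Pi_i=\prod_{j\sim i}\sigma_j. \tag{3}$$

Let $\zeta$ have density $\frac12\operatorname{sech}^2\zeta$, whose variance is $\pi^2/12$. Since $\tanh\beta u$ is the mean of $\operatorname{sgn}(u+T\zeta)$, the number $g_k$ is the mean of $G(k+T\zeta)$. Here $G(v)=\frac2\pi\arcsin(v/H_0)$ for $|v|\le H_0$, and $G(v)=\operatorname{sgn}v$ otherwise. For small $T$ and $\eta=H_0-2$, Taylor expansion gives
$$3g_1-1=\frac{\sqrt3}\pi\Big(\frac{\pi^2T^2}{36}-\eta\Big)+O(T^4+\eta^2),\qquad 1-g_3=O(e^{-1/T}). \tag{4}$$
The square root singularity of $G$ at $H_0$ gives
$$1-g_2\ge\frac{\sqrt{T+\eta}}{C}\ \ \text{for }\eta\ge0,\qquad\quad 1-g_2\sim\frac I\pi\sqrt T\ \ \text{for }\eta=o(T), \tag{5}$$
where $I=\int_0^\infty\sqrt u\,\operatorname{sech}^2u\,du$.

**Correlations on the Bethe lattice.** A *factor* is a field obtained from independent, identically distributed site labels by a rule that commutes with all lattice symmetries. The field $(c_i,\sigma_i(t))$ started from all plus is a factor, its labels being the occupations, clocks and random numbers. Every factor has three known properties.

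- **(F1)** If it is real and square integrable, its values at adjacent sites have correlation at most $2\sqrt2/3$ [14].
- **(F2)** Square integrable functions of its values on two connected sets at distance $\ell\ge1$ have absolute correlation at most $2\ell\,2^{-\ell/2}$ [15, Theorem 1.1].
- **(F3)** If it takes finitely many values, the joint entropy of two adjacent sites is at least $4/3$ times the entropy of one site. This is due to Bowen, Rahman–Virág and Backhausz–Szegedy; see [16, Eq. (1)].

Suppose a factor set has density $p$ and contains both ends of a given bond with probability $r$. Then (F3) gives
$$(2p-r)\ln(3e/p)\ge\tfrac43p\ln(1/p),$$
so $3r\le(2+o(1))p$ as $p\to0$. Applying this to $X\cup Y$ and $X\cap Y$, we find for factor sets $X,Y$ of the same labels, with densities $p_X,p_Y\to0$,
$$\Big\langle1_Y(o)\sum_{j\sim o}1_X(j)\Big\rangle\le(1+o(1))(p_X+p_Y). \tag{6}$$

## 3. Results and Discussion

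We begin with the threshold. Finite clusters have a unique periodic state and contribute nothing to $Q$. Hence $Q=0$ for $c\le1/2$. For $c>1/2$, $Q$ is at most the percolation probability $\theta(c)=c-(1-c)^3/c^2$.

**Theorem 1.** *Let $0\le H_0<1$, $\omega>0$, $c>1/2$ and $\delta=(2c-1)^2$. There is an absolute constant $C$ such that, for $T\le1$,*
$$0\le\theta(c)-Q\le\frac{64}{\delta^2}\exp\Big[-\frac{(1-H_0)\,\delta}{C(\sqrt T+T/\omega)}\Big]. \tag{7}$$
*In particular $c^\star(H_0,\omega)=1/2$, and $Q\to\theta(c)$ as $T\to0$.*

*Proof.* We construct a measure that a comparison dynamics can only raise, a strategy due to Holley and Liggett [17]. We verify this property by path counting, as in [18].

*Step 1: comparison rates.* Suppose $o$ is in an infinite cluster. Let $\Lambda$ be a large ball about $o$ in that cluster, with plus spins frozen outside. Put $q=e^{-2\beta(1-H_0)}$ and
$$r^-(S)=q^{\max(S,0)},\qquad r^+(S)=\begin{cases}1,&S\ge0,\\ q,&S=-1,\\ e^{-6\beta},&S\le-2.\end{cases}$$
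The true rate of a downward flip never exceeds $r^-$, because $S-H_0\ge S(1-H_0)$ for $S\ge1$.

When $|\omega t|\le\sqrt T$ modulo $2\pi$, we have $H(t)\ge\max(0,H_0-T)$. The true upward rate is then at least $r^+/16$. Let $a(t)=1/16$ at these times and $a(t)=0$ otherwise. By monotonicity and the Lemma, over whole periods the true dynamics lies stochastically above the one generated by
$$L=\varepsilon A-2B,\qquad \varepsilon=\frac{\sqrt T}{16\pi}e^{-12t_p}.$$

*Step 2: the measure.* Put $N=\lceil\sqrt\beta\,\rceil$ and $\lambda=2e^{9N}/\varepsilon$. Then
$$\lambda^N\ge e^{6\beta},\qquad \ln\lambda\le C(\sqrt\beta+1/\omega). \tag{8}$$
A *leaf* is an occupied site with $d_i=1$. Call a connected component of plus spins *small* if it lies in $\Lambda$, has fewer than $N$ sites and contains no leaf. Let $E(\sigma)$ count the unsatisfied bonds and $n_+(\sigma)$ the plus spins in $\Lambda$. Let $\mu$ be the probability measure with weights
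$$w(\sigma)=q^{E(\sigma)}\lambda^{-V(\sigma)},\qquad V(\sigma)=2n_+(\sigma)+\sum_{D\text{ small}}(N-|D|).$$
We claim that
$$\mu(Lf)\ge0\quad\text{for every increasing }f. \tag{9}$$

Consider a downward flip $\sigma\to\sigma^{i-}$, and put $h=\max\{E(\sigma),E(\sigma^{i-})\}$. The flux of this flip is $w(\sigma)r^-=q^h\lambda^{-V(\sigma)}$.

Let $W$ consist of $i$ and the small components of $\sigma^{i-}$ adjacent to $i$, so that $k=|W|\le3N$. List its sites as $i_1=i,i_2,\dots,i_k$ in order of distance from $i$. Obtain $\tau_0$ from $\sigma$ by making $W$ minus, and obtain $\tau_j$ from $\tau_{j-1}$ by making $i_j$ plus. Since $\tau_k=\sigma$ and $\tau_0\le\sigma^{i-}$,
$$f(\sigma)-f(\sigma^{i-})\le\sum_{j=1}^k[f(\tau_j)-f(\tau_{j-1})]. \tag{10}$$
Also $E(\tau_0)\le E(\sigma^{i-})$, because only whole components are removed from $\sigma^{i-}$. The upward steps are of three kinds.

- For $j\ge2$, the site $i_j$ is not a leaf. Since the lattice has no loops, it has exactly one plus neighbor in $\tau_{j-1}$. This step has $\Delta E\ge0$, $r^+=q^{\Delta E}$ and $\Delta V\ge1$.
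- If $i$ is a leaf or has a plus neighbor in $\tau_0$, the first step has $r^+=q^{\max(\Delta E,0)}$ and $\Delta V=2$.
- Otherwise the first step has $r^+=e^{-6\beta}\ge\lambda^{-N}$ and $\Delta V=N+1$.

It follows that $E(\tau_j)\le h$ for all $j$, and that every step has flux
$$w(\tau_{j-1})r^+\ge\lambda\,q^h\lambda^{-V(\sigma)}. \tag{11}$$

A connected set of $k$ sites of the Bethe lattice has $k+2$ outer neighbors. At concentration $1/2$, it is the cluster of a given one of its sites with probability $4^{-k-1}$. Hence at most $4^{k+1}$ such sets contain a given site.

A step $(\tau_{j-1},i_j)$ and the pair $(W,i)$ together determine $\sigma$. Each upward step is therefore used at most $\sum_{k\le3N}k4^{k+1}\le e^{9N}$ times. Summing (10) with the help of (11) gives
$$\mu(Bf)\le e^{9N}\lambda^{-1}\mu(Af)=\tfrac\varepsilon2\,\mu(Af),$$
which is (9).

*Step 3: Peierls estimate.* By (9), $\mu(e^{tL}f)$ is nondecreasing in $t$ for increasing $f$. The true process started from all plus, at any phase, therefore dominates $\mu$ after any whole number of periods.

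Let $K$ be the minus cluster of $o$, and let $\partial K$ be the set of bonds from $K$ to other occupied sites. Reversing $K$ lowers $E$ by $|\partial K|\ge1$. It raises $V$ by at most $2|K|$, since $K$ joins an existing plus component. Letting $\Lambda$ grow and then sending the starting time to $-\infty$, we see that the probability of $\sigma_o^+(t)=-1$ is at most
$$X=\sum_{K\ni o,\ \partial K\ne\emptyset}q^{|\partial K|}\lambda^{2|K|}.$$
The sum runs over finite connected occupied sets.

*Step 4: average over the dilution.* Choose $s\in(0,1)$ with $\lambda^{2s}=1+\delta/4$, and suppose first that $q^s\le\delta/16$. Since $4c(1-c)=1-\delta$,
$$4c\lambda^{2s}(1-c+q^s)\le1-\delta/2 .$$
Using $\min(1,X)\le X^s$ and subadditivity of the $s$-th power,
$$\begin{aligned}\langle\min(1,X)\rangle&\le\sum_k4^{k+1}c^k\lambda^{2sk}\big[(1-c+cq^s)^{k+2}-(1-c)^{k+2}\big]\\&\le4q^s\sum_k(k+2)(1-\delta/2)^k\le32\,q^s/\delta^2 .\end{aligned}$$
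Thus $\theta-Q\le64q^s/\delta^2$, a bound that is trivial if $q^s>\delta/16$. Finally,
$$q^s\le\exp\Big[-\frac{\beta(1-H_0)\delta}{5\ln\lambda}\Big],$$
and (8) gives (7). ∎

In [5], a plateau of $c^\star$ over the whole range $0<H_0<J$ appears only at high frequency. On the Bethe lattice the plateau is exact at every frequency, and its height is the geometric percolation threshold.

We turn next to larger amplitudes.

**Theorem 2.** *(a) Take any lattice with at most three neighbors per site, such as the honeycomb lattice, with any pattern of vacancies. Suppose*
$$\varepsilon_0=\min\big\{\tfrac12,\ 1-g_3,\ 1-\tfrac12(g_3+3g_1)\big\}>0 .$$
*Then for $\omega\ge C/\varepsilon_0$, all initial conditions converge exponentially fast to one periodic state, and $Q=0$.*

*(b) On the Bethe lattice, for each $1<H_0<2$ there is $C(H_0)$ such that*
$$Q\ge1-C(H_0)\,\big(1-c+e^{-2/T}+1/\omega\big).$$

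The hypothesis of (a) holds whenever $g_1\le1/3$. For $H_0\ge1$, $g_1\to\frac2\pi\arcsin(1/H_0)$ as $T\to0$, so this covers every $H_0>2$ at low temperature. Thus, with $\omega\to\infty$ taken first, a low temperature ordered phase exists at weak dilution for $J<H_0<2J$, and at no concentration for $H_0>2J$. Part (a) also covers $T\ge4$, where $g_k\le k/4$ and $\varepsilon_0\ge1/4$.

*Proof of (a).* We adapt the Fourier criterion of Holley and Stroock [19]. For $f=\sum f_\Gamma\sigma_\Gamma$, put $\|f\|=\sum|f_\Gamma|$. This norm is submultiplicative, and by (3) $\|g(S_i)\|\le1-\varepsilon_0$ for every $d_i$.

Condition on the number of rings at each occupied site during one period. For small $t_p$ the ringing sites form finite clusters, which evolve independently. A cluster with one ring, at $i\in\Gamma$, contributes the factor $g(S_i)$ to the conditional mean of $\sigma_\Gamma$.

Call a cluster with $m\ge2$ rings *bad*. Each ring replaces a spin by a function of at most three spins that is bounded by one, and such a function has norm at most $\sqrt8$. A bad cluster therefore contributes a factor of norm at most $3^m$. The one-period propagator thus obeys
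$$\|U\sigma_\Gamma\|\le\mathbb E\Big[(1-\varepsilon_0)^{\#\{i\in\Gamma:\ i\text{ rings}\}}\prod_{\text{bad clusters meeting }\Gamma}6^m\Big],$$
where $\mathbb E$ averages over the clocks.

The square of the first factor has mean at most $e^{-\varepsilon_0t_p|\Gamma|/2}$. To bound the square of the second, sum over all families of disjoint connected ringing sets that meet $\Gamma$ and have at least two rings each. Disjoint sets are independent, and at most $9^k$ connected sets of size $k$ contain a given site. The mean is therefore at most $e^{Ct_p^2|\Gamma|}$.

By the Cauchy–Schwarz inequality, $\|U\sigma_\Gamma\|\le e^{-\varepsilon_0t_p/8}$ for all $\Gamma\ne\emptyset$, once $t_p\le\varepsilon_0/C$. The nonconstant part of $U^nf$ then tends to zero exponentially for every local $f$. ∎

*Proof of (b).* Constants here may depend on $H_0$. We may assume that $\chi=1-c+e^{-2/T}+t_p$ is small.

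Start from all plus, and let $n_k$ be the density of minus spins after $k$ periods. By monotonicity $n_k$ is nondecreasing. Let $p_j$ be the probability that $o$ has exactly $j$ minus neighbors at that time, so that $p_1+2p_2+3p_3=3n_k$. Equation (2) gives
$$0\le\frac{n_{k+1}-n_k}{t_p}=\frac{3g_1-1}2\,(p_2+p_3-n_k)+O(\chi), \tag{12}$$
and $3g_1-1$ is bounded below by a positive constant.

Apply (6) with $X$ the minus sites and $Y$ the sites with at least two minus neighbors. This gives $2p_2+3p_3\le(1+o(1))(n_k+p_2+p_3)$. Hence, as $n_k\to0$,
$$p_2+p_3-n_k\le-p_3+o(n_k). \tag{13}$$

Choose an integer $r$ with $1\le rt_p\le2$, and take a minus site with three occupied neighbors. With probability at least $1/C$, during the next $r$ periods the site does not ring, while each neighbor rings once, at a time when $H<-1$, and is set to minus. Thus $p_3\ge n_{k-r}/C-O(\chi)$.

Since $p_2+p_3\le3n_k/2$, equation (12) also gives $n_k\le e\,n_{k-r}+O(\chi)$. Consequently $p_3\ge n_k/C-O(\chi)$. This holds for $k<r$ too, because then $n_k=O(\chi)$.

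Together with (12) and (13), this shows that $n_k\le C\chi$ whenever $n_k$ is below a fixed small number. Since $n_0=0$ and $n_{k+1}\le n_k+t_p$, induction gives $n_k\le C\chi$ for all $k$. Finally $Q=c-2\lim_kn_k+O(t_p)$. ∎

At $T=0$ and $H_0=2$ we have $g_1=1/3$ and $g_2=g_3=1$. A spin with two or three neighbors then behaves, on average, as if it copied one of them at random, which is the voter model. Near this point the DOP can be computed. The argument follows the idea of voter model perturbations [20].

Let $\kappa$ be the probability that three independent continuous time random walks, started from the neighbors of $o$, never meet one another. The sum of $2^{-\text{distance}}$ over the three pairs is a bounded martingale up to the first meeting. It starts at $3/4$, lies in $[1,2]$ at a meeting, and otherwise tends to zero. Hence
$$1/4\le\kappa\le5/8 .$$

**Theorem 3.** *Let $T\to0$ with $(H_0-2)/T^2\to x$, $(1-c)/T^{3/2}\to y$ and $\omega T^2\to\infty$, where $x$ and $y$ are finite. Put*
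$$\alpha=\sqrt3\,\kappa\,(\pi^2/36-x),\qquad \gamma=8Iy .$$
*If $\alpha>\gamma$, then $Q\to\sqrt{1-\gamma/\alpha}$. If $\gamma>0$ and $\alpha\le\gamma$, then $Q\to0$.*

*Proof.* Start from all plus. Let $m_k=\langle\sigma_o\rangle$ and $M_k=\langle d_o\sigma_o\rangle$ after $k$ periods. Both sequences are nonincreasing, and $M_k=3m_k+O(1-c)$. By lattice symmetry $\langle d_o\sigma_o\rangle=\langle c_oS_o\rangle$. Equations (2)–(4) then give
$$\frac{M_{k+1}-M_k}{t_p}=\frac{3g_1-g_3}4\langle S_o-3\Pi_o\rangle-(1-g_2)\langle c_oS_o1_{d_o=2}\rangle+o(T^2). \tag{14}$$
Sites with $d_o\le1$ contribute only $O((1-c)^2)=O(T^3)$. All error terms are uniform in $k$.

Put $r=\lceil T^{-1/4}/t_p\rceil$. The right side of (14) is $O(T^2)$. Therefore $m_r=1-o(1)$, and $m_{k-r}-m_k=o(1)$ for $k\ge r$. We now evaluate the two averages in (14) for $k\ge r$.

For $d_i=2,3$ we have $g(S_i)=S_i/d_i+O(\sqrt T)$. Up to an error $O(t_p\sqrt T)$ per period, the average of (2) is therefore the recursion for random walkers placed on $\Gamma$. Each walker jumps with probability $t_p$ per period, and two that meet annihilate. Iteration over $r$ periods accumulates an error $O(T^{1/4})$.

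Apply this to $\Pi_o$. With probability $1-\kappa+o(1)$ a single walker remains, and it contributes $m_{k-r}$. Otherwise three remain, and their mutual distances diverge in probability. One of them is then far from the path joining the other two. Two applications of (F2) give the contribution $m_{k-r}^3+o(1)$. Hence
$$\langle S_o-3\Pi_o\rangle=3\kappa\,(m_k-m_k^3)+o(1).$$

For the second average, condition on a vacancy at a given neighbor $v$ of $o$. The same recursion holds for one walker that does not step onto $v$. After $r$ periods its distance from $v$ exceeds $T^{-1/8}$ with probability $1-o(1)$. At that distance, (F2) bounds the covariance of its spin with $1-c_v$ by $o(T^2)$. There are three choices of $v$, and two remaining neighbors of $o$ for each, so
$$\langle c_oS_o1_{d_o=2}\rangle=6(1-c)m_k+o(T^{3/2}).$$

Inserting (4) and (5) into (14), we obtain for $k\ge r$
$$0\ge\frac{M_{k+1}-M_k}{t_p}=\frac{3T^2}{4\pi}\Big\{m_k\big[\alpha(1-m_k^2)-\gamma\big]+o(1)\Big\}. \tag{15}$$
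The increments of $M_k$ vanish as $k\to\infty$. Thus $Q=\lim_km_k+O(t_p)$ is within $o(1)$ of a zero in $[0,1]$ of the cubic in braces. If $\gamma>0$ and $\alpha\le\gamma$, the only such zero is $0$.

If $\alpha>\gamma$, then for small $T$ inequality (15) excludes $m_k$, $k\ge r$, from any fixed closed subinterval of $(0,\sqrt{1-\gamma/\alpha})$. The sequence starts at $m_r=1-o(1)$ and moves in steps $O(t_p)$, so it cannot cross such an interval. It therefore selects the positive zero. ∎

For the pure lattice, Theorems 2(a) and 3 locate the high frequency phase boundary:
$$\frac{H_c}{J}=2+\frac{\pi^2}{36}\Big(\frac{k_BT}{J}\Big)^2+o(T^2).$$
Heating thus increases the amplitude that the ordered phase can withstand.

In the limit of Theorem 3, the cycle average of the EFT equation of [5] reduces to
$$\dot m=\tfrac14(3g_1-g_3)(m-m^3)-3(1-c)(1-g_2)m+o(T^2).$$
Its stationary solution has the form of Theorem 3 with $\kappa$ replaced by $2/3$. Since $\kappa\le5/8$, EFT has the right scaling variables here but overestimates the order at $y>0$.

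To establish reentrance we need $Q$ to vanish exactly at the lowest temperatures.

**Theorem 4.** *There are positive constants $a_1,a_2,T_0$ with the following property. Let $1-c>0$ be small, let $0<H_0-2\le a_1(1-c)^2$, and let $\omega\ge1/(H_0-2)$. Then*
$$\begin{aligned}&Q=0&&\text{for }0<T\le a_1(1-c)^{2/3},\\&Q\ge\tfrac12&&\text{for }a_2(1-c)^{2/3}\le T\le T_0,\\&Q=0&&\text{for }T\ge4 .\end{aligned}$$

*Proof.* The third line follows from Theorem 2(a).

For the second line, choose $a_2$ so that $\gamma/\alpha\le1/2$ when $x=0$ and $y\le a_2^{-3/2}$. If no $T_0$ worked, there would be an admissible sequence with $T\to0$ and $Q<1/2$. Along it $\eta/T^2=O(T)$ and $\omega T^2\to\infty$. On a subsequence where $y$ exists, Theorem 3 gives $\lim Q\ge1/\sqrt2$, a contradiction.

For the first line we use an inequality of Dobrushin type. Let $u_i$ be the probability, given the occupations, that $\sigma_i^+(0)\ne\sigma_i^-(0)$. This field is a factor, and it vanishes on empty and isolated sites. Follow the two copies through one period.

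- If $o$ does not ring, its status is unchanged.
- If $o$ rings once and its neighbors do not ring, each disagreeing neighbor adds at most $K_{d_o}$ to the probability of disagreement. Here $K_1=g_1$, $K_2=g_2/2$ and $K_3=\max\{g_1,(g_3-g_1)/2\}$.
- Otherwise the ringing cluster of $o$ has at least two rings. Disagreement then requires an initial disagreement in or next to that cluster. A given site at distance $\ell$ is so placed with probability at most $Ct_p^{\max(2,\ell)}$, independently of the past.

By periodicity, after division by $1-e^{-t_p}$,
$$u_o\le K_{d_o}\sum_{j\sim o}u_j+\sum_jR_ju_j, \tag{16}$$
with deterministic $R_j\ge0$ and $\sum_jR_j=O(t_p)$.

Put $\xi=|3g_1-1|$. Near $(T,H_0)=(0,2)$ we have $K_d\ge1/4$ for all $d$, and
$$1/K_3-3\ge-3\xi,\qquad 1/K_d-d\ge2(1-g_2)\quad(d=1,2).$$
Multiply (16) by $u_o/K_{d_o}$ and average, using $\langle u_ou_j\rangle\le\langle u_o^2\rangle$. This yields
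$$\mathcal E+2(1-g_2)\langle u_o^21_{d_o\le2}\rangle\le C(\xi+t_p)\langle u_o^2\rangle, \tag{17}$$
where
$$\mathcal E=\Big\langle d_ou_o^2-u_o\sum_{j\sim o}u_j\Big\rangle=\frac12\Big\langle\sum_{j\sim o}c_oc_j(u_o-u_j)^2\Big\rangle\ge0 .$$

Because $u$ vanishes on vacancies, $\langle u_o\rangle^2\le c\langle u_o^2\rangle$. Its variance is thus at least $(1-c)\langle u_o^2\rangle$, and (F1) gives
$$\mathcal E+2\langle u_o^21_{d_o\le2}\rangle\ge\Big\langle3u_o^2-u_o\sum_{j\sim o}u_j\Big\rangle\ge(3-2\sqrt2)(1-c)\langle u_o^2\rangle .$$
Comparison with (17) shows that $u=0$, and hence $Q=0$, whenever
$$(1-c)(1-g_2)>C(\xi+t_p).$$
By (4), (5) and $t_p\le2\pi\eta$, it suffices that $(1-c)\sqrt{T+\eta}>C(T^2+\eta)$. Our hypotheses give
$$T^2\le a_1^{3/2}(1-c)\sqrt T,\qquad \eta\le a_1^{1/2}(1-c)\sqrt\eta ,$$
so the condition holds for small $a_1$. ∎

The lower transition is set by the vacancies. At the same $H_0$ and $\omega$, Theorem 3 shows that the pure lattice is ordered at $T=a_1(1-c)^{2/3}$. Equation (14) displays the mechanism. Heating creates a tendency to follow the local majority, of strength $T^2$. Vacancies add noise of strength $(1-c)\sqrt T$. The first effect overtakes the second at $T$ of order $(1-c)^{2/3}$.

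## 4. Conclusion

We have treated the driven, site diluted Ising ferromagnet on the $z=3$ Bethe lattice with all multisite correlations retained. The dynamic percolation threshold equals $1/2$ for every $H_0<J$ and every frequency. The critical amplitude at high frequency and low temperature is $2J$. Near that amplitude the DOP has an exact scaling form, and the diluted system passes from disorder to order and back to disorder on heating. The threshold plateau and reentrance, which [5] found within EFT, therefore occur in the exact dynamics.

Three questions are not settled here: the value of $c^\star$ for $J\le H_0<2J$, the existence of the tricritical point and coexistence region, and order on the diluted honeycomb lattice. For that lattice we have proved only Theorem 2(a).
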